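\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb Z_{\ge0}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\soft}{\mathsf Z_q}
\newcommand{\uu}{\mathsf u}
\newcommand{\dd}{\mathsf d}

\title[A short proof of the exact formula]{Second-class particle in ASEP. A short proof of the exact formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bufetov and Dordzhiev expressed the fixed-time law of a second-class particle in ASEP, for any initial condition, through ASEP started from a step. We give a short proof of their formula which uses only the single-species process, with no Hecke algebra and no color-position symmetry. We then derive their limit theorem in the rarefaction fan, again without these tools.
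\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{The model}
Fix $0<q<1$. The asymmetric simple exclusion process (ASEP) on a finite or infinite interval $I\subseteq\ZZ$ has state space $\{0,1\}^I$, where $1$ is a particle and $0$ is a hole. Every bond $(i,i+1)$ of $I$ carries two Poisson clocks, and all clocks are independent. The first has rate $1$ and turns a pair $10$ on the bond into $01$. The second has rate $q$ and turns $01$ into $10$. Running several processes with the same clocks is the \emph{basic coupling}, which preserves the sitewise order; see Liggett~\cite{Liggett}.

Given a background $\zeta\in\{0,1\}^{\ZZ\setminus\{0\}}$, let $\zeta^0$ and $\zeta^1$ be its extensions by a hole and by a particle at the origin. In the basic coupling, $\zeta^1_t$ is $\zeta^0_t$ with one extra particle. This is the \emph{second-class particle}, and its position $Q_\zeta(t)$ satisfies
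\begin{equation}\label{eq:count}
\ind_{\{Q_\zeta(t)\le x\}}=\sum_{y\le x}\bigl(\zeta^1_t(y)-\zeta^0_t(y)\bigr).
\end{equation}

Taking expectations in \eqref{eq:count} is a classical way to reach the law of $Q_\zeta(t)$ for special initial data. Ferrari--Kipnis~\cite{FK} used it to find the limiting speed in a rarefaction fan of TASEP ($q=0$), and Ferrari--Gon\c{c}alves--Martin~\cite{FGM} carried their argument over to ASEP. Tracy--Widom~\cite{TW} used it to obtain a contour integral formula for a step background. General backgrounds in TASEP were treated by Cator--Pimentel~\cite{CP}, by way of the competition interface of Ferrari--Pimentel~\cite{FP}.

For ASEP, Bufetov--Dordzhiev~\cite{BD} recently found an exact formula that holds for every background. It is the main theorem of their paper. Their proof, the only earlier one that we know of, takes place in the fully colored ASEP. It relies on random walks on Hecke algebras and on color-position symmetry, following Bufetov~\cite{Bufetov} and Borodin--Bufetov~\cite{BB}.

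The aim of this note is \emph{to prove that formula, in full generality, directly from \eqref{eq:count}}. The next three subsections state the results and compare the two proofs.

\subsection{Soft maximum}
A \emph{path} is a sequence $g=(g_0,\ldots,g_n)$ with $g_0=0$ and steps in $\{-1,0,1\}$. Following \cite{BD}, we scan it with a counter $Z$ that starts at $Z_0=0$. If $g_{j+1}=g_j+1$, a fresh coin is tossed, and $Z_{j+1}=Z_j+1$ with probability $q^{Z_j-g_j}$. In all other cases $Z_{j+1}=Z_j$. The final value $\soft(g)=Z_n$ is the \emph{$q$-soft maximum} of $g$. The soft maximum of an infinite path is the increasing limit of the counter.

For configurations $\xi,\eta$ on a finite interval $I$, consider the path with steps $\xi(y)+\eta(y)-1$, where $y$ runs through $I$ from left to right. Let $\Psi(\xi,\eta)$ be the mean of its soft maximum. For $x\in\ZZ$, let $\eta^x_t$ denote ASEP started from the step $\ind_{\{y\le x\}}$.

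\begin{proposition}[Proposition~\ref{prop:duality}]\label{prop:intro-duality}
For ASEP on a finite interval $I$, started from any configuration $\xi$,
\[
\EE\sum_{y\in I,\ y\le x}\xi_t(y)=\EE\,\Psi(\xi,\eta^x_t).
\]
\end{proposition}

The duality behind this identity is that of \cite[Theorem~1.1]{BD}, taken in the mean, after reflecting space and complementing one configuration. We prove it afresh. Self-dualities of ASEP go back to Sch\"utz~\cite{Schutz}.

\subsection{Exact finite-time formula}\label{sec:intro-exact}
A background $\zeta$ and a configuration $\eta$ on $\ZZ$ determine two infinite paths,
\begin{equation}\label{eq:paths}
G^-_j(\eta)=\sum_{y=-j}^{-1}\bigl(1-\zeta(y)-\eta(y)\bigr),\qquad
G^+_j(\eta)=\sum_{y=1}^{j}\bigl(\zeta(y)+\eta(y)-1\bigr),\qquad j\ge0.
\end{equation}
Take the step process $\eta^x_t$ on $\ZZ$ and put
\begin{equation}\label{eq:DDC}
D^-=\soft\bigl(G^-(\eta^x_t)\bigr),\qquad
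D^+=\soft\bigl(G^+(\eta^x_t)\bigr),\qquad C=\eta^x_t(0),
\end{equation}
where the two scans use independent coins. With $(z;q)_a=\prod_{j=0}^{a-1}(1-zq^j)$, define for $h,r\in\NN$
\begin{equation}\label{eq:kernel}
F_h(z)=\sum_{a=0}^h z^a(q^{-h};q)_a,\qquad
K_q(h,r,c)=
\begin{cases}
F_h(q^{r+1}),&c=1,\\
(1-q^r)F_h(q^r),&c=0.
\end{cases}
\end{equation}
The main theorem of Bufetov--Dordzhiev \cite[Theorems~1.2 and~5.1]{BD} reads as follows.

\begin{theorem}[Theorem~\ref{thm:exact}]\label{thm:intro-exact}
For every background $\zeta$, all $t\ge0$ and all $x\in\ZZ$,
\[
\PP\bigl(Q_\zeta(t)\le x\bigr)=\EE\,K_q(D^-,D^+,C).
\]
For a random background independent of the clocks and coins, both sides are averaged over $\zeta$.
\end{theorem}

On a finite interval our proof consists of two equalities,
\[
\PP\bigl(Q_\zeta(t)\le x\bigr)
=\EE\bigl[\Psi(\zeta^1,\eta^x_t)-\Psi(\zeta^0,\eta^x_t)\bigr]
=\EE\,K_q(D^-,D^+,C).
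\]
The first is \eqref{eq:count} combined with Proposition~\ref{prop:intro-duality}. The second says that $K_q$ measures the change in the mean soft maximum when one step of a path is raised. Both come from one property of the scan: a valley acts as a peak with probability $q$, and as a flat piece otherwise.

The proof in \cite{BD} first builds the background from the identity coloring, using the longest word of a symmetric group and two shaping words. It then applies the anti-involution of the Hecke algebra and analyzes each of the three words by the duality, which is established through a polynomial transform. The new point here is to apply the duality to the time evolution itself. This removes the colors, the Hecke algebra, its anti-involution and all three words. The valley property takes the place of the polynomial transform.

Besides the definitions and the duality, we share with \cite[Section~4]{BD} a pure-death chain and the appearance of $K_q$ as a difference of its means. We evaluate these by diagonalizing the chain. No result of \cite{BD} is assumed, and Sections~\ref{sec:soft}--\ref{sec:exact} contain the entire proof.

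\subsection{Rarefaction fan}\label{sec:intro-fan}
Color-position symmetry is used a second time in \cite{BD}, in passing from the exact formula to the limit law \cite[Theorems~1.3 and~6.1]{BD}. As a supplement, we show that it can be avoided there too. Suppose that
\begin{equation}\label{eq:densities}
\frac1n\sum_{j=1}^n\zeta(-j)\to p_L,\qquad
\frac1n\sum_{j=1}^n\zeta(j)\to p_R,\qquad 0\le p_R<p_L\le1.
\end{equation}
Put $\gamma=1-q$, $v_L=\gamma(1-2p_L)$ and $v_R=\gamma(1-2p_R)$, and let $\rho(v)$ be the point of $[0,1]$ nearest to $\frac12(1-v/\gamma)$. For an i.i.d.\ Bernoulli$(\rho)$ sequence $B=(B_y)_{y\in\ZZ}$ and independent scans, set
\[
H_\rho=\soft\bigl(G^-(1-B)\bigr),\qquad R_\rho=\soft\bigl(G^+(1-B)\bigr).
\]
Both are almost surely finite when $p_R<\rho<p_L$, and we then write $\Phi_{q,\zeta}(\rho)=\EE\,K_q(H_\rho,R_\rho,1-B_0)$.

\begin{theorem}[Theorem~\ref{thm:fan}]\label{thm:intro-fan}
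If \eqref{eq:densities} holds, then $Q_\zeta(t)/t$ has a limit law carried by $[v_L,v_R]$, with distribution function $\Phi_{q,\zeta}(\rho(v))$ for $v_L<v<v_R$.
\end{theorem}

\section{The soft maximum}\label{sec:soft}
This section characterizes the soft maximum by a local relation and deduces the duality from it.

\subsection{Words and the valley relation}
Call $Y=Z-g$ the \emph{gap} of the scan. The pair $(Z,Y)$ starts at $(0,0)$ and ignores flat steps. At a down-step $\dd$ and at an up-step $\uu$ it moves by
\begin{equation}\label{eq:scan}
(Z,Y)\xrightarrow{\ \dd\ }(Z,Y+1),\qquad
(Z,Y)\xrightarrow{\ \uu\ }
\begin{cases}
(Z+1,Y)&\text{with probability }q^Y,\\
(Z,Y-1)&\text{with probability }1-q^Y.
\end{cases}
\end{equation}
The gap therefore stays nonnegative, so the scan is well defined. We erase flat steps and regard a finite path as a word $w$ in the letters $\uu,\dd$. Put $m(w)=\EE\,\soft(w)$. A final $\dd$ does not change $Z$, and an initial $\uu$ leads to the state $(1,0)$. Hence
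\begin{equation}\label{eq:ends}
m(w\dd)=m(w),\qquad m(\uu w)=1+m(w),\qquad \soft(\uu^a\dd^b)=a.
\end{equation}

\begin{definition}
A real function $\varphi$ on words satisfies the \emph{valley relation} if, for all words $\alpha,\beta$,
\begin{equation}\label{eq:valley}
\varphi(\alpha\,\dd\uu\,\beta)=q\,\varphi(\alpha\,\uu\dd\,\beta)+(1-q)\,\varphi(\alpha\beta).
\end{equation}
\end{definition}

This is the quadratic relation of the matrix product ansatz \cite{DEHP,PEM}. Martin~\cite{Martin} realized it by a queue, and in his terms $Y$ is the queue length and $Z$ counts the unused services. Part (b) of the next lemma is proved by the usual normal ordering argument; see, e.g., Varvak~\cite{Varvak}.

\begin{lemma}\label{lem:valley}
(a) For every $f:\NN\to\mathbb R$, the function $w\mapsto\EE f(\soft(w))$ satisfies the valley relation. In particular, $m$ does.

(b) Conversely, if $\varphi$ satisfies the valley relation and $\varphi(w\dd)=\varphi(w)$ for all $w$, then
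\begin{equation}\label{eq:straighten}
\varphi(w)=\EE\,\varphi\bigl(\uu^{\soft(w)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $(Z,Y)$ be the state after reading $\alpha$. By \eqref{eq:scan}, reading $\dd\uu$, $\uu\dd$ or the empty word moves it to $(Z+1,Y+1)$ with probability $q^{Y+1}$, $q^Y$ or $0$, respectively, and otherwise leaves it at $(Z,Y)$. The first transition is thus the mixture of the other two with weights $q$ and $1-q$. Now read $\beta$.

(b) Both sides of \eqref{eq:straighten} satisfy the valley relation, the right side by (a). They agree on the words $\uu^a\dd^b$ by \eqref{eq:ends}. Any other word has the form $\alpha\,\dd\uu\,\beta$. The words $\alpha\,\uu\dd\,\beta$ and $\alpha\beta$ have fewer pairs of positions with a $\dd$ somewhere to the left of a $\uu$, so induction on the number of such pairs finishes the proof.
\end{proof}

\subsection{Duality}

\begin{proposition}\label{prop:duality}
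Let $\xi_t$ and $\eta_t$ be ASEPs on a finite interval $I$, started from $\xi$ and $\eta$. Then $\EE\,\Psi(\xi_t,\eta)=\EE\,\Psi(\xi,\eta_t)$. In particular,
\begin{equation}\label{eq:mean-height}
\EE\sum_{y\in I,\ y\le x}\xi_t(y)=\EE\,\Psi(\xi,\eta^x_t).
\end{equation}
\end{proposition}

\begin{proof}
We check that the generator of a single bond gives the same result whether it acts on the first or on the second argument of $\Psi(\xi,\eta)$. Let $\alpha$ and $\beta$ be the words read to the left and to the right of the two sites of the bond. Since $\Psi$ is symmetric, there are three cases for the pairs that $\xi$ and $\eta$ have on these sites.
\begin{itemize}
\item The $\eta$-pair is $00$ or $11$. If the $\xi$-pair can be swapped at all, then one of the two steps is flat, and the swap only interchanges them. The word does not change, so both results are zero.
\item Both pairs are $10$, or both are $01$. The two swaps have the same rate, and either one makes both steps flat.
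\item The $\xi$-pair is $10$ and the $\eta$-pair is $01$, so both steps are flat. The swap in $\xi$ creates $\dd\uu$ at rate $1$, and the swap in $\eta$ creates $\uu\dd$ at rate $q$. The required equality
\[
m(\alpha\,\dd\uu\,\beta)-m(\alpha\beta)=q\bigl(m(\alpha\,\uu\dd\,\beta)-m(\alpha\beta)\bigr)
\]
is the valley relation.
\end{itemize}
Regard $\Psi$ and the generator $L$ as finite matrices. Summing over bonds gives $L\Psi=\Psi L^{\top}$, and hence $e^{tL}\Psi=\Psi\,(e^{tL})^{\top}$, which is the first claim.

If $\eta(y)=\ind_{\{y\le x\}}$, the word of $(\xi_t,\eta)$ is $\uu^a\dd^b$, where $a$ is the number of particles of $\xi_t$ at sites $y\le x$. So $\Psi(\xi_t,\eta)=a$, and \eqref{eq:mean-height} follows.
\end{proof}

\section{Raising the step at the origin}\label{sec:kernel}
Replacing $\zeta^0$ by $\zeta^1$ raises one step of the path. Here we compute the effect of such a change on $m$.

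\subsection{A path with one valley}

\begin{lemma}\label{lem:one-valley}
For all $h,r\in\NN$,
\begin{equation}\label{eq:one-valley}
m(\dd^h\uu^{r+1})-m(\dd^h\uu^r)=F_h(q^{r+1}).
\end{equation}
Moreover, $0\le K_q(h,r,c)\le\min(1,q^{h-r})$.
\end{lemma}

\begin{proof}
Let $Y_r$ be the gap after reading $\dd^h\uu^r$. By \eqref{eq:scan}, the left side of \eqref{eq:one-valley} is $\EE\,q^{Y_r}$, and $(Y_r)$ is a Markov chain on $\{0,\ldots,h\}$ with $Y_0=h$ and transition operator
\[
Pf(y)=q^yf(y)+(1-q^y)f(y-1).
\]
Put $e_a(y)=(q^{-y};q)_a$. Splitting off the last or the first factor of $e_{a+1}(y)$ gives
\[
q^ye_{a+1}(y)=(q^y-q^a)\,e_a(y)=(q^y-1)\,e_a(y-1).
\]
The second equality says that $Pe_a=q^ae_a$. The first says that $q^ae_a(y)=q^y\bigl(e_a(y)-e_{a+1}(y)\bigr)$. Since $e_0=1$ and $e_{h+1}=0$ on $\{0,\ldots,h\}$, summing over $a$ gives $q^y=\sum_{a=0}^hq^ae_a(y)$ there. Therefore
\[
\EE\,q^{Y_r}=\sum_{a=0}^hq^a\,q^{ar}e_a(h)=F_h(q^{r+1}).
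\]
The bounds on $K_q$ follow from $Y_r\ge\max(0,h-r)$ and $K_q(h,0,0)=0$.
\end{proof}

\subsection{A general path}
Let $\alpha^*$ be the path $\alpha$ traversed backwards, that is, the reversed word with $\uu$ and $\dd$ interchanged. For words $\alpha,\beta$, define
\[
\Delta_1(\alpha,\beta)=m(\alpha^*\uu\beta)-m(\alpha^*\beta),\qquad
\Delta_0(\alpha,\beta)=m(\alpha^*\beta)-m(\alpha^*\dd\beta).
\]
These are the effects of raising a flat step and a down-step, with $\alpha$ and $\beta$ read outward from that step.

\begin{proposition}\label{prop:kernel}
For $c\in\{0,1\}$ and independent scans of $\alpha$ and $\beta$,
\[
\Delta_c(\alpha,\beta)=\EE\,K_q\bigl(\soft(\alpha),\soft(\beta),c\bigr).
\]
\end{proposition}

\begin{proof}
The operation $*$ fixes both $\dd\uu$ and $\uu\dd$, so $\Delta_c$ satisfies the valley relation in each argument. By \eqref{eq:ends}, appending $\dd$ to $\beta$ changes neither term of $\Delta_c$. Appending $\dd$ to $\alpha$ puts $\uu$ in front of $\alpha^*$, which adds $1$ to both terms and leaves their difference unchanged. Lemma~\ref{lem:valley}(b), applied to each argument in turn, gives
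\[
\Delta_c(\alpha,\beta)=\EE\,\Delta_c\bigl(\uu^{\soft(\alpha)},\uu^{\soft(\beta)}\bigr).
\]

It remains to see that $\Delta_c(\uu^h,\uu^r)=K_q(h,r,c)$. For $c=1$ this is \eqref{eq:one-valley}, and for $c=r=0$ both sides vanish. Let $c=0$ and $r\ge1$. By \eqref{eq:scan}, $\soft(\dd\uu^r)$ equals $r$ with probability $q^r$ and $r-1$ otherwise. Lemma~\ref{lem:valley}(b) for $\varphi(w)=m(\dd^hw)$ thus gives
\[
m(\dd^{h+1}\uu^r)=q^r\,m(\dd^h\uu^r)+(1-q^r)\,m(\dd^h\uu^{r-1}).
\]
Using \eqref{eq:one-valley} once more, we get
\[
\Delta_0(\uu^h,\uu^r)=(1-q^r)\bigl(m(\dd^h\uu^r)-m(\dd^h\uu^{r-1})\bigr)=(1-q^r)F_h(q^r).\qedhere
\]
\end{proof}

\section{The exact distribution of the second-class particle}\label{sec:exact}

\subsection{The formula on the full line}
We keep the notation \eqref{eq:paths}--\eqref{eq:kernel}.

\begin{theorem}\label{thm:exact}
Let $\zeta\in\{0,1\}^{\ZZ\setminus\{0\}}$, $t\ge0$ and $x\in\ZZ$. Then $D^\pm$ are almost surely finite, and
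\begin{equation}\label{eq:exact}
\PP\bigl(Q_\zeta(t)\le x\bigr)=\EE\,K_q(D^-,D^+,C).
\end{equation}
\end{theorem}

The version with a random background follows by conditioning on $\zeta$.

\subsection{Proof of the formula}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $Q^M_\zeta(t)$ and $\eta^{x,M}_t$ be the second-class particle and the step process on $[-M,M]$. By \eqref{eq:count} on this interval and \eqref{eq:mean-height},
\begin{equation}\label{eq:box}
\PP\bigl(Q^M_\zeta(t)\le x\bigr)=\EE\,k_M(\eta^{x,M}_t),
\qquad k_M(\eta):=\Psi(\zeta^1,\eta)-\Psi(\zeta^0,\eta),
\end{equation}
where all configurations are restricted to $[-M,M]$.

Fix $\eta$, and let $\alpha$ and $\beta$ be the words formed by the first $M$ steps of $G^-(\eta)$ and $G^+(\eta)$. In the paths of both $(\zeta^1,\eta)$ and $(\zeta^0,\eta)$, the negative sites spell $\alpha^*$ and the positive sites spell $\beta$. The step at the origin is $\eta(0)$ in the first path and $\eta(0)-1$ in the second. By Proposition~\ref{prop:kernel},
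\begin{equation}\label{eq:box-kernel}
k_M(\eta)=\Delta_{\eta(0)}(\alpha,\beta)=\EE\,K_q\bigl(\soft(\alpha),\soft(\beta),\eta(0)\bigr).
\end{equation}
This proves the formula on $[-M,M]$.

To let $M\to\infty$, use the same clocks on all intervals. Bonds have no ring during $[0,t]$ independently of one another, each with probability $e^{-(1+q)t}>0$. Almost surely, then, there is a finite interval $J\supseteq\{0,x\}$ such that neither of the two bonds leaving $J$ rings. Up to time $t$, the evolution in $J$ does not depend on the sites outside it, and the step process stays full to the left of $J$ and empty to the right of $J$. In particular, sites outside $J$ contribute no up-steps to $G^\pm(\eta^x_t)$, so $D^\pm<\infty$.

As soon as $[-M,M]\supseteq J$, we have $Q^M_\zeta(t)=Q_\zeta(t)$, and $\eta^{x,M}_t$ is the restriction of $\eta^x_t$. For these $M$, \eqref{eq:box-kernel} gives
\[
k_M(\eta^{x,M}_t)=\EE\bigl[K_q(D^-,D^+,C)\bigm|\eta^x_t\bigr].
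\]
Since $0\le K_q\le1$, bounded convergence in \eqref{eq:box} yields \eqref{eq:exact}.
\end{proof}

\section{The rarefaction limit}\label{sec:fan}
The proof of the main theorem is now complete. The application below follows the plan of \cite[Section~6]{BD}, with shorter arguments for the localization and for the continuity of the limit.

\subsection{Statement and known inputs}

\begin{theorem}\label{thm:fan}
Assume \eqref{eq:densities}. Then $Q_\zeta(t)/t$ converges in law to a random variable $V_\zeta\in[v_L,v_R]$. On $(v_L,v_R)$, the function $v\mapsto\PP(V_\zeta\le v)$ is continuous and equals $\Phi_{q,\zeta}(\rho(v))$.
\end{theorem}

As in \cite{BD}, the external input is local equilibrium \cite{AV,BF}, in the form stated in \cite[(5.1)]{FGM}: for each $u\in\mathbb R$, the configuration $\eta^0_t(\lfloor ut\rfloor+\cdot)$ converges in law, in the product topology, to an i.i.d.\ Bernoulli$(\rho(u))$ sequence. Translation invariance and the basic coupling give
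\begin{equation}\label{eq:monotone}
\eta^x_t(k+\cdot)\overset{\mathrm d}=\eta^{x-k}_t,\qquad
\eta^x_t\le\eta^{x'}_t\quad\text{for }x\le x'.
\end{equation}
Let $x_t/t\to v$. Then $x_t$ eventually lies between $-\lfloor(-v\pm\delta)t\rfloor$ for any $\delta>0$. Since $\rho$ is continuous and $\rho(-v)=1-\rho(v)$, we obtain
\begin{equation}\label{eq:local}
\eta^{x_t}_t\Longrightarrow1-B,\qquad B\text{ i.i.d.\ Bernoulli}(\rho(v)).
\end{equation}

We also use two elementary facts. First, if an infinite path satisfies $g_n\le-\varepsilon n$ for all $n\ge M$, where $\varepsilon>0$, then $Z_n\ge0$ and a union bound give
\begin{equation}\label{eq:tail}
\PP\bigl(\soft(g)\ne Z_M\bigr)\le\sum_{n\ge M}q^{\varepsilon n}.
\end{equation}
With the law of large numbers, this shows that almost surely $H_\rho<\infty$ if $\rho<p_L$, and $R_\rho<\infty$ if $\rho>p_R$. Second, the particle-hole reflection $\omega\mapsto1-\omega(-\,\cdot)$ preserves ASEP. It sends $Q$ to $-Q$, $\eta^x$ to $\eta^{-x-1}$ and $(p_L,p_R)$ to $(1-p_R,1-p_L)$, and it interchanges $G^-$ and $G^+$.

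\subsection{Localization}
Let $D^\pm$ be given by \eqref{eq:DDC} with $x=x_t$, and let $D^\pm_M$ be the values of the two counters after $M$ steps. The next proof adapts Garsia's proof~\cite{Garsia} of the maximal ergodic lemma. Replacing stationarity by domination of the shift is an idea that goes back to Krengel~\cite{Krengel}.

\begin{lemma}\label{lem:localization}
Assume \eqref{eq:densities}, and let $x_t/t\to v$ and $\rho=\rho(v)$. If $\rho>p_R$, then
\[
\lim_{M\to\infty}\limsup_{t\to\infty}\PP(D^+\ne D^+_M)=0.
\]
If $\rho<p_L$, the same holds for $D^-$.
\end{lemma}

\begin{proof}
By reflection it is enough to treat $D^+$. Write $\eta=\eta^{x_t}_t$, $\lambda=1-\rho$ and $\varepsilon=(\rho-p_R)/3$. For a fixed $k\ge1$, put
\[
X=\sum_{y=1}^k\bigl(\eta(y)-\lambda\bigr),\qquad
W=\sup_{a\in\NN}\sum_{y=1}^{ak}\bigl(\eta(y)-\lambda-\varepsilon\bigr),
\]
and define $W'$ like $W$, but from $\eta(k+\cdot)$. Then $W=\max(0,X-k\varepsilon+W')$. Both $W$ and $W'$ lie between $0$ and the number of particles at positive sites. That number is integrable, being at most $|x_t|$ plus the number of rings on the bond $(0,1)$ by time $t$. As $W$ is increasing in $\eta$, \eqref{eq:monotone} gives $\EE W'\le\EE W$. Hence
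\[
0\le\EE(W-W')\le\EE\bigl[(X-k\varepsilon)\ind_{\{W>0\}}\bigr]\le\EE|X|-k\varepsilon\,\PP(W>0).
\]
By \eqref{eq:local} and Cauchy--Schwarz, $\lim_t\EE|X|\le\sqrt k$, so $\limsup_t\PP(W>0)\le1/(\varepsilon\sqrt k)$.

On $\{W=0\}$ we have $\sum_{y=1}^n\eta(y)\le(\lambda+\varepsilon)n+k$ for every $n$. By \eqref{eq:densities}, on this event
\[
G^+_n(\eta)\le(\varepsilon-\rho)n+k+\sum_{y=1}^n\zeta(y)\le-\varepsilon n
\]
for all $n$ beyond a deterministic threshold that does not depend on $t$. By \eqref{eq:tail}, the double limit in the lemma is at most $1/(\varepsilon\sqrt k)$. Now let $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fan}}
Let $x_t/t\to v\in(v_L,v_R)$. By \eqref{eq:local} and Lemma~\ref{lem:localization}, $(D^-,D^+,C)$ converges in law to $(H_{\rho(v)},R_{\rho(v)},1-B_0)$. Theorem~\ref{thm:exact} then gives
\begin{equation}\label{eq:interior}
\PP\bigl(Q_\zeta(t)\le x_t\bigr)\longrightarrow\Phi_{q,\zeta}(\rho(v)).
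\end{equation}
The freedom in the choice of $x_t$ forces the limit to be continuous. Indeed, given $v_n\to v$ inside the fan, choose $t_n\uparrow\infty$ so that $\PP(Q_\zeta(t_n)\le v_nt_n)$ is within $1/n$ of $\Phi_{q,\zeta}(\rho(v_n))$, and apply \eqref{eq:interior} with $x_{t_n}=\lfloor v_nt_n\rfloor$.

Next let $v<v_L$, $x_t=\lfloor vt\rfloor$ and $\rho=\rho(v)$. Since $\rho\ge p_L>p_R$, the pair $(D^+,C)$ still converges in law to $(R_\rho,1-B_0)$, and either $\rho>p_L$ or $\rho=1$. If $\rho>p_L$, then $G^-_M(1-B)\to\infty$ almost surely. As $D^-\ge G^-_M(\eta^{x_t}_t)$ for every $M$, \eqref{eq:local} shows that $D^-\to\infty$ in probability, and $K_q(D^-,D^+,C)\le q^{D^--D^+}$ by Lemma~\ref{lem:one-valley}. If $\rho=1$, then $(R_\rho,1-B_0)=(0,0)$, and $K_q(h,0,0)=0$ for all $h$. In both cases the kernel tends to zero in probability, so $\PP(Q_\zeta(t)\le vt)\to0$.

By reflection, $\PP(Q_\zeta(t)\le vt)\to1$ for $v>v_R$. The distribution functions of $Q_\zeta(t)/t$ therefore converge at every $v\notin\{v_L,v_R\}$, to $0$ on the left of the fan, to $1$ on its right, and to the continuous function \eqref{eq:interior} inside it. This proves the theorem.\qed

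\begin{thebibliography}{99}

\bibitem{AV}
E.~D.~Andjel and M.~E.~Vares, \emph{Hydrodynamic equations for attractive particle systems on $\ZZ$}, J. Stat. Phys. \textbf{47} (1987), 265--288.

\bibitem{BF}
A.~Benassi and J.-P.~Fouque, \emph{Hydrodynamical limit for the asymmetric simple exclusion process}, Ann. Probab. \textbf{15} (1987), 546--560.

\bibitem{BB}
A.~Borodin and A.~Bufetov, \emph{Color-position symmetry in interacting particle systems}, Ann. Probab. \textbf{49} (2021), 1607--1632.

\bibitem{Bufetov}
A.~Bufetov, \emph{Interacting particle systems and random walks on Hecke algebras}, arXiv:2003.02730 (2020).

\bibitem{BD}
A.~Bufetov and A.~Dordzhiev, \emph{Second-class particle in ASEP. Rarefaction fan}, arXiv:2611.23191 (2026).

\bibitem{CP}
E.~Cator and L.~P.~R.~Pimentel, \emph{Busemann functions and the speed of a second class particle in the rarefaction fan}, Ann. Probab. \textbf{41} (2013), 2401--2425.

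\bibitem{DEHP}
B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier, \emph{Exact solution of a 1D asymmetric exclusion model using a matrix formulation}, J. Phys. A \textbf{26} (1993), 1493--1517.

\bibitem{FGM}
P.~A.~Ferrari, P.~Gon\c{c}alves and J.~B.~Martin, \emph{Collision probabilities in the rarefaction fan of asymmetric exclusion processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 1048--1064; arXiv:0804.1770.

\bibitem{FK}
P.~A.~Ferrari and C.~Kipnis, \emph{Second class particles in the rarefaction fan}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{31} (1995), 143--154.

\bibitem{FP}
P.~A.~Ferrari and L.~P.~R.~Pimentel, \emph{Competition interfaces and second class particles}, Ann. Probab. \textbf{33} (2005), 1235--1254.

\bibitem{Garsia}
A.~M.~Garsia, \emph{A simple proof of E.~Hopf's maximal ergodic theorem}, J. Math. Mech. \textbf{14} (1965), 381--382.

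\bibitem{Krengel}
U.~Krengel, \emph{Un th\'eor\`eme ergodique pour les processus sur-stationnaires}, C. R. Acad. Sci. Paris S\'er. A \textbf{282} (1976), 1019--1021.

\bibitem{Liggett}
T.~M.~Liggett, \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}, Springer, 1999.

\bibitem{Martin}
J.~B.~Martin, \emph{Stationary distributions of the multi-type ASEP}, Electron. J. Probab. \textbf{25} (2020); arXiv:1810.10650.

\bibitem{PEM}
S.~Prolhac, M.~R.~Evans and K.~Mallick, \emph{The matrix product solution of the multispecies partially asymmetric exclusion process}, J. Phys. A \textbf{42} (2009), 165004.

\bibitem{Schutz}
G.~M.~Sch\"utz, \emph{Duality relations for asymmetric exclusion processes}, J. Stat. Phys. \textbf{86} (1997), 1265--1287.

\bibitem{TW}
C.~A.~Tracy and H.~Widom, \emph{On the distribution of a second class particle in the asymmetric simple exclusion process}, J. Phys. A \textbf{42} (2009), 425002; arXiv:0907.4395.

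\bibitem{Varvak}
A.~Varvak, \emph{Rook numbers and the normal ordering problem}, J. Combin. Theory Ser. A \textbf{112} (2005), 292--307.

\end{thebibliography}

\end{document}
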